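\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,lmodern,microtype}
\usepackage[T1]{fontenc}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\subsetsim}{\mathrel{\substack{\textstyle\subset\\[-0.2ex]\textstyle\sim}}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rtw}{rtw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf\Large Shallow Minors and Product Structure:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hickingbotham and Wood [SIAM J. Discrete Math. 2024] proved that product structure passes to shallow minors: if $\tw(H)\leq t$ and $\Delta(L^r)\leq k$, then each $r$-shallow minor of $H\boxtimes L\boxtimes K_\ell$ is a subgraph of $J\boxtimes L^{2r+1}\boxtimes K_{\ell(k+1)}$ for a graph $J$ with $\tw(J)\leq\binom{2r+1+t}{t}-1$. Their theorem supplies the product structure of many beyond planar graph classes. We give a short proof, with the same bounds, that starts from the definitions and uses no outside result. The bags for $J$ are written down directly, and the vertices in a bag are encoded by non-decreasing sequences of $2r+1$ integers between $0$ and $t$, which accounts for the binomial coefficient. In addition, the argument shrinks the complete factor in their theorem for paths from $K_{\ell(2r+1)^2}$ to $K_{\ell(4r+1)}$.
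\end{abstract}

\section{\large Introduction}

One way to understand a complicated class of graphs is to find its members inside graphs that are assembled from simple pieces. In product structure theory the pieces are paths, small complete graphs and graphs of small treewidth, and they are assembled with the strong product. We write \defn{$G\subsetsim F$} when $F$ has a subgraph isomorphic to $G$. The subject began with the following theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood.

\begin{thm}[\cite{DJMMUW20}]\label{Planar}
For each planar graph $G$ there are a path $P$ and a graph $H$ with $\tw(H)\leq 3$ such that $G\subsetsim H\boxtimes P\boxtimes K_3$.
\end{thm}

It follows, for example, that planar graphs have bounded queue-number~\cite{DJMMUW20} and bounded nonrepetitive chromatic number~\cite{DEJWW20}. The same holds for any class of bounded \defn{row treewidth}~\cite{BDJMW22}, where $\rtw(G)$ is the least value of $\tw(H)$ over all graphs $H$ and paths $P$ with $G\subsetsim H\boxtimes P$. It is therefore useful to know which operations preserve product structure. Dujmovi\'c, Morin and Wood~\cite{DMW23} showed that adding edges along a sparse system of short paths is one such operation. Hickingbotham and Wood extended this to shallow minors.

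\begin{thm}[{\cite[Theorem~7]{HW24}}]\label{Main}
Let $H$ and $L$ be graphs with $\tw(H)\leq t$ and $\Delta(L^r)\leq k$, and let $G$ be an $r$-shallow minor of $H\boxtimes L\boxtimes K_\ell$. Then there is a graph $J$ such that
\[
G\subsetsim J\boxtimes L^{2r+1}\boxtimes K_{\ell(k+1)}
\qquad\text{and}\qquad
\tw(J)\leq\tbinom{2r+1+t}{t}-1 .
\]
\end{thm}

Theorem~\ref{Main} covers $k$-planar graphs, fan-planar graphs and powers of bounded-degree planar graphs~\cite{HW24}, and is an ingredient of later work~\cite{DHSW,DW25,HendreyWood}. The only proof known to us is the original one, which is modelled on~\cite{DMW23}. It normalises a tree-decomposition of $H$, passes to a pair of vertex partitions, shows that adjacent parts are comparable in the tree, and converts paths through branch sets into directed paths in a chordal supergraph of $H$. The ends of these directed paths are then counted by a lemma of Pilipczuk and Siebertz~\cite[Lemma~13]{PS21}. That lemma rests on the inductive bound of Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos~\cite[Theorem~4.2]{GKRSS18} for weak colouring numbers, and it is where the binomial coefficient comes from.

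In this paper, we prove Theorem~\ref{Main} without any of these steps (Sections~\ref{SectionKey} and~\ref{SectionProof}). Two observations suffice. First, any rooted tree-decomposition of $H$ becomes one of $J$ when each bag is replaced by the topmost vertices of the low-diameter sets that meet it. Second, a vertex $y$ in a new bag can be identified by a breadth-first search that starts at the old bag and refuses all vertices preceding $y$. One only needs to record \emph{how many} vertices are refused in each round, and these numbers form a non-decreasing sequence bounded by $t$.

Several ideas here are borrowed. Representing a branch set by its topmost vertex comes from~\cite{DMW23,HW24}. Our bags are sets of weakly reachable vertices in the sense of Kierstead and Yang~\cite{KY03}, and the bound on their size is a form of the result of Grohe et al.~\cite{GKRSS18}, which we reprove instead of quoting. The count is similar in spirit to Fomin and Villanger's count of connected sets with few neighbours~\cite{FV12}. What we contribute is the direct description of the bags and the encoding by refusals, which we have not seen elsewhere.

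Finally, a small change in the proof gives a complete factor that is linear rather than quadratic in $r$ when $L$ is a path (Section~\ref{SectionRow}). This lowers the row treewidth bounds in~\cite{HW24} for beyond planar graphs (Section~\ref{SectionBeyond}).

\section{\large Preliminaries}

\subsection{\normalsize Notation}

Graphs are finite, simple and undirected. Throughout, $d,k,r,t\geq0$ and $\ell\geq1$ are integers. For a set $X$ of vertices in a graph $H$, let \defn{$N[X]$} consist of $X$ and all vertices with a neighbour in $X$. Two sets $X$ and $Y$ \defn{touch} if $N[X]\cap Y\neq\emptyset$. A non-empty set $X$ is \defn{connected} if $H[X]$ is connected, and is \defn{$d$-compact} if any two of its vertices are joined in $H[X]$ by a path of length at most $d$. The \defn{power} $L^r$ is the graph on $V(L)$ that joins distinct vertices at distance at most $r$ in $L$. With $\Delta$ denoting maximum degree, $\Delta(L^r)\leq k$ says that each ball of radius $r$ in $L$ has at most $k+1$ vertices.

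\subsection{\normalsize Treewidth}

A \defn{tree-decomposition} of $H$ assigns a \defn{bag} $B_z\subseteq V(H)$ to each node $z$ of a tree $T$, so that each edge has both ends in some bag, and the nodes whose bags contain a given vertex $x$ form a non-empty subtree \defn{$T_x$}. The \defn{treewidth} $\tw(H)$ is the least $t$ for which this can be done with bags of size at most $t+1$. For $X\subseteq V(H)$, put $T_X:=\bigcup_{x\in X}T_x$. Adjacent vertices have intersecting subtrees, so $T_X$ is a subtree when $X$ is connected. When $T$ is rooted, the \defn{top} of a subtree is its unique node of least depth; every node of the subtree is equal to the top or a descendant of it.

\subsection{\normalsize Graph Products}

The vertices of the \defn{strong product} $F_1\boxtimes\dots\boxtimes F_m$ are the tuples in $V(F_1)\times\dots\times V(F_m)$. Distinct tuples are adjacent when, in every coordinate, their entries are equal or adjacent. In particular, a path in the product projects to a walk in each factor that is no longer than the path.

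\subsection{\normalsize Shallow Minors}

An \defn{$r$-shallow model} of $G$ in a graph $F$ is a family $(\mu(u):u\in V(G))$ of pairwise disjoint subgraphs of $F$, called \defn{branch sets}, with two properties. Each $\mu(u)$ has a \defn{centre}, which is joined within $\mu(u)$ to every vertex of $\mu(u)$ by a path of length at most $r$. For each $uv\in E(G)$, some edge of $F$ joins $\mu(u)$ to $\mu(v)$. If such a model exists, then $G$ is an \defn{$r$-shallow minor} of $F$.

\section{\large Shallow Minors and Graph Products}

This section proves Theorem~\ref{Main} and its sharper form for paths. Both follow from one lemma about the factor $H$ alone.

\subsection{\normalsize Key Tool}\label{SectionKey}

\begin{lem}\label{Key}
Let $H$ be a graph with $\tw(H)\leq t$, and let $d\geq0$. There are a total order on $V(H)$ and a graph $J$ on $V(H)$ with $\tw(J)\leq\binom{d+1+t}{t}-1$ such that, whenever two $d$-compact sets $X$ and $Y$ touch in $H$, the vertices $\min X$ and $\min Y$ are equal or adjacent in $J$.
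\end{lem}

\begin{proof}
Take a tree-decomposition $(B_z:z\in V(T))$ of $H$ with bags of size at most $t+1$. Adding edges keeps compact sets compact and touching sets touching, so we may assume that every bag is a clique. Root $T$, and order the vertices $x$ of $H$ by increasing depth of the top of $T_x$, breaking ties arbitrarily. For each node $z$, let
\[
C_z:=\{\min X : \text{$X$ is $d$-compact and $X\cap B_z\neq\emptyset$}\},
\]
and make two distinct vertices adjacent in $J$ if some $C_z$ contains both. Touching sets meet a common bag, so $J$ has the required edges. The nodes $z$ with $y\in C_z$ form the union of the subtrees $T_X$ over all $d$-compact sets $X$ with $\min X=y$. One of these subtrees is $T_y$ and all of them contain $T_y$, so the union is a subtree. Hence $(C_z:z\in V(T))$ is a tree-decomposition of $J$, and we only have to bound $|C_z|$.

\medskip\noindent\textbf{Claim 1:} If $D\subseteq V(H)$ is connected, then at most $t$ vertices of $N[D]$ are smaller than $\min D$.

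\begin{proof}
Let $y:=\min D$. By the choice of order, $T_y$ and $T_D$ have the same top $p$. Suppose that $w\in N[D]$ and $w<y$. Then $T_w$ contains a node of $T_D$, and the top of $T_w$ is no deeper than $p$. So the path from that node up to the top of $T_w$ passes through $p$. Thus $w$ lies in $B_p\setminus\{y\}$, which has at most $t$ elements.
\end{proof}

\noindent\textbf{Claim 2:} $|C_z|\leq\binom{d+1+t}{t}$ for each node $z$.

\begin{proof}
Let $y\in C_z$, say $y=\min X$ where $X$ is $d$-compact and meets $B_z$. Starting from $N_0:=B_z$, define for $i=0,\dots,d$,
\[
D_i:=\{w\in N_i: w\geq y\},\qquad n_i:=|N_i\setminus D_i|,\qquad N_{i+1}:=N[D_i].
\]
Call $(n_0,\dots,n_d)$ the \defn{code} of $y$. Note that $D_i\subseteq D_{i+1}\subseteq N[D_i]$ for $i<d$. A path of length at most $d$ in $H[X]$ leads from $B_z$ to $y$, and none of its vertices is smaller than $y$. So $y\in D_d$, and hence $y=\min D_d$.

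Distinct vertices of $C_z$ have distinct codes. Indeed, $D_i$ is $N_i$ without its $n_i$ smallest vertices, so $B_z$ and the code determine $D_0,\dots,D_d$ in turn, and thus determine $y$.

Since $D_0$ is a non-empty subset of the clique $B_z$, it is connected and $N_0\subseteq N[D_0]=N_1$. The inclusions noted above now show that $D_d$ is connected and $N_0\subseteq N_1\subseteq\dots\subseteq N_{d+1}=N[D_d]$. As $n_i$ counts the vertices of $N_i$ that are smaller than $\min D_d$, Claim~1 gives
\[
0\leq n_0\leq n_1\leq\dots\leq n_d\leq t .
\]
Exactly $\binom{d+1+t}{t}$ integer sequences satisfy these inequalities.
\end{proof}

By Claim~2, $\tw(J)\leq\binom{d+1+t}{t}-1$.
\end{proof}

To illustrate the encoding, let $H$ be the path $1<2<3<4$, with $t=1$, $d=2$ and $B_z=\{3,4\}$. The four vertices have codes $(0,0,0)$, $(0,0,1)$, $(0,1,1)$ and $(1,1,1)$ respectively.

\subsection{\normalsize Proof of the Main Theorem}\label{SectionProof}

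\begin{proof}[Proof of Theorem~\ref{Main}]
Apply Lemma~\ref{Key} to $H$ with $d:=2r$, obtaining an order on $V(H)$ and a graph $J$ with the required treewidth. Let $\mu$ be an $r$-shallow model of $G$ in $H\boxtimes L\boxtimes K_\ell$. For $u\in V(G)$, let $X_u$ be the set of $H$-coordinates of the vertices of $\mu(u)$. Since $\mu(u)$ has diameter at most $2r$, the set $X_u$ is $2r$-compact. Let $a(u):=\min X_u$, and let $b(u)$ be the $L$-coordinate of a centre of $\mu(u)$.

Let $uv\in E(G)$. Then $X_u$ and $X_v$ touch, so $a(u)$ and $a(v)$ are equal or adjacent in $J$. The centres of $\mu(u)$ and $\mu(v)$ are at distance at most $2r+1$, so $b(u)$ and $b(v)$ are equal or adjacent in $L^{2r+1}$.

Now fix $x\in V(H)$ and $q\in V(L)$, and let $W$ be the ball of radius $r$ around $q$ in $L$. If $(a(u),b(u))=(x,q)$, then $\mu(u)$ meets $\{x\}\times W\times V(K_\ell)$, a set of at most $\ell(k+1)$ vertices. Branch sets are disjoint, so there are at most $\ell(k+1)$ such vertices $u$. Give them distinct labels $c(u)\in V(K_{\ell(k+1)})$. Then $u\mapsto(a(u),b(u),c(u))$ is injective, and it sends edges of $G$ to edges of $J\boxtimes L^{2r+1}\boxtimes K_{\ell(k+1)}$.
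\end{proof}

\subsection{\normalsize Row Treewidth}\label{SectionRow}

Taking all three coordinates from one vertex of the branch set gives a variant that needs no assumption on $L$.

\begin{thm}\label{Variant}
Let $G$ be an $r$-shallow minor of $H\boxtimes L\boxtimes K_\ell$, where $\tw(H)\leq t$. Then $G\subsetsim J\boxtimes L^{4r+1}\boxtimes K_\ell$ for a graph $J$ with $\tw(J)\leq\binom{2r+1+t}{t}-1$. If $L$ is a path $P$, then
\[
G\subsetsim J\boxtimes P\boxtimes K_{\ell(4r+1)}
\qquad\text{and}\qquad
\rtw(G)\leq \ell(4r+1)\tbinom{2r+1+t}{t}-1 .
\]
\end{thm}

\begin{proof}
Define $J$, $\mu$ and $a$ as in the previous proof, and map each $u\in V(G)$ to a vertex of $\mu(u)$ whose $H$-coordinate is $a(u)$. This map is injective because branch sets are disjoint. For $uv\in E(G)$, the images of $u$ and $v$ are at distance at most $2r+1+2r$ in $H\boxtimes L\boxtimes K_\ell$, so their $L$-coordinates are equal or adjacent in $L^{4r+1}$. Their first coordinates are equal or adjacent in $J$, as before. This proves the first statement.

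Put $m:=4r+1$, and number the vertices of $P$ in order from $0$. The map $i\mapsto(\lfloor i/m\rfloor,\,i\bmod m)$ shows that $P^m\subsetsim P\boxtimes K_m$, so $G\subsetsim J\boxtimes P\boxtimes K_{\ell m}$. Replacing each bag $C_z$ by $C_z\times V(K_{\ell m})$ shows that $\tw(J\boxtimes K_{\ell m})\leq \ell m(\tw(J)+1)-1$, which bounds $\rtw(G)$.
\end{proof}

Since $4r+1\leq(2r+1)^2$, Theorem~\ref{Variant} implies the path version of Theorem~\ref{Main} given in~\cite[Theorem~11]{HW24}, whose complete factor is $K_{\ell(2r+1)^2}$. The same factor $4r+1$ appears in the bound of Dujmovi\'c, Morin and Wood~\cite[Lemma~9]{DMW17} on the layered treewidth of shallow minors.

\section{\large Shallow Minors and Beyond Planar Graphs}\label{SectionBeyond}

Combining Theorem~\ref{Planar} with Theorem~\ref{Variant}, where $t=3$ and $\ell=3c$, gives the following.

\begin{cor}\label{PlanarShallow}
If $Q$ is planar and $G$ is an $r$-shallow minor of $Q\boxtimes K_c$, then $G\subsetsim J\boxtimes P\boxtimes K_{3c(4r+1)}$ for a path $P$ and a graph $J$ with $\tw(J)\leq\binom{2r+4}{3}-1$.
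\end{cor}

We record two instances. The definitions of the classes and their descriptions as shallow minors are in~\cite[Section~4]{HW24}; they are used only here.
\begin{itemize}
\item Each $k$-planar graph $G$ is a $\lceil k/2\rceil$-shallow minor of $Q\boxtimes K_2$ for some planar $Q$. So $G\subsetsim J\boxtimes P\boxtimes K_{12k+18}$ with $\tw(J)\leq\binom{k+5}{3}-1$, and $\rtw(G)\in O(k^4)$. The bound in~\cite{DMW23,HW24} is $O(k^5)$.
\item Each fan-planar graph $G$ is a $1$-shallow minor of $Q\boxtimes K_3$ for some planar $Q$. So $G\subsetsim J\boxtimes P\boxtimes K_{45}$ with $\tw(J)\leq19$, and $\rtw(G)\leq899$. The bound in~\cite{HW24} is $1619$.
\end{itemize}
For $k$-planar graphs, Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW} achieve a different trade-off, in which $\tw(J)$ is an absolute constant and the complete factor is much larger.

\end{document}
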